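\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\zeros}{{\sf Zeros}\,}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

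\title[Zeros of random polynomials with an arbitrary variance profile]{Crystallization and universality of zeros for random polynomials with an arbitrary variance profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of $P_n(z)=\sum_{k=0}^n b_{n,k}\xi_kz^k$, where the $\xi_k$ are i.i.d.\ and centered, with finite variance and $\E|\log|\xi_0||<\infty$, and the deterministic weights $b_{n,k}$ are arbitrary. The configuration of zeros seen from a uniformly chosen zero is shown to be tight on an explicit scale, and the form of all its limits is found. The phase is decided by the distribution $p_s(k)\propto|b_{n,k}|^2\ee^{2ks}$ at a typical value of $s$. The zeros crystallize if and only if the kurtosis of $p_s$ minus its squared skewness tends to $1$. Their local statistics are universal if and only if the largest atom of $p_s$ tends to $0$. They converge to the zeros of the planar Gaussian analytic function if and only if the skewness of $p_s$ tends to $0$. The first criterion locates, for all variance profiles, the melting transition predicted by Bogomolny, Bohigas and Leboeuf. It extends, without moment or independence assumptions, to all random polynomials whose law is invariant under sign changes of the coefficients.
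\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random polynomials with an arbitrary variance profile.}
Call a real or complex random variable $\xi$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\E[\xi]=0,\qquad \E[|\xi|^2]=1,\qquad \E[\log^+(1/|\xi|)]<\infty.
\end{equation}
Random signs, Steinhaus variables and standard real or complex normal variables are examples. Given independent copies $\xi_0,\xi_1,\ldots$ of $\xi$, consider
\begin{equation}\label{eq:P}
P_n(z):=\sum_{k=0}^n b_{n,k}\xi_kz^k,\qquad b_{n,0}b_{n,n}\neq0,\quad n\geq1.
\end{equation}
The deterministic vector $(b_{n,k})_{k=0}^n\in\C^{n+1}$ is called the \emph{profile}. No further condition is imposed on it. Its entries may vanish, oscillate or live on any number of scales, and the profiles for different $n$ need not be related.

We use logarithmic coordinates. Let $\mathcal Z$ be the $2\pi\ii$-periodic zero set of $f(w):=P_n(\ee^w)$, with multiplicities. A centered circle becomes a vertical line, and a regular $d$-gon on it, $d\geq1$, becomes a lattice with step $2\pi\ii/d$. Let $\zeta$ be chosen uniformly from the $n$ points of $\mathcal Z$ with imaginary part in $[0,2\pi)$.

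For $s\in\R$ put
\begin{equation}\label{eq:V}
V(s):=\frac12\log\sum_{k=0}^n|b_{n,k}|^2\ee^{2ks},\qquad p_s(k):=|b_{n,k}|^2\ee^{2ks-2V(s)}.
\end{equation}
If $K$ has distribution $p_s$, its mean and variance are $m(s):=V'(s)$ and $\sigma^2(s):=V''(s)/2>0$. Let $\mu_s$ be the law of $(K-m(s))/\sigma(s)$. The function $m$ increases from $0$ to $n$. Let $S$ be a random variable, independent of the coefficients, such that $m(S)$ is uniform on $(0,n)$; its density is $2\sigma^2(s)/n$.

When $\xi$ is standard complex normal, the zeros of $f$ have intensity $\sigma^2(\Re w)/\pi$, and $S$ has the law of $\Re\zeta$; see \cite[Section 2.4]{HKPV}. This suggests looking, for every $\xi$, at the rescaled configuration
\[
\cX_n:=\sigma(\Re\zeta)\,(\mathcal Z-\zeta).
\]

\subsection{Motivation and background.}
Bogomolny, Bohigas and Leboeuf \cite{BBL92,BBL96} observed that the zeros of a random polynomial can form a circular lattice, which melts into a liquid as the variances of the coefficients are increased. They expected this transition to be a general feature of random polynomials. Kabluchko, Khoruzhenko and Marynych \cite{KKM} confirmed it for regularly varying weights $b_{n,k}=k^\alpha\ell(k)$. The zeros are liquid for $\alpha>-1/2$ and crystalline for $\alpha\leq-1/2$. The crystal is universal (``weak'') if the weights are not square summable, and non-universal (``strong'') if they are.

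These results concern one family of profiles. They raise three questions about all the others. Which local patterns can occur? Exactly which profiles give a crystal? Exactly which give statistics that do not depend on the law of $\xi$? This paper answers these questions for the pattern around a typical zero.

\subsection{Main findings.}\label{sec:main}
For an integer $M\geq3$, call a zero $w\in\mathcal Z$ \emph{$M$-crystalline} if there is $h\in\C\setminus\{0\}$ with the following property: the open disk of radius $(M+\frac12)|h|$ about $w$ contains exactly $2M+1$ zeros, one at distance less than $|h|/M$ from each of the points $w+jh$, $|j|\leq M$. The zeros \emph{crystallize} if, for every $M$, the proportion of $M$-crystalline zeros tends to $1$ in probability. The definition does not mention the profile, and neither the length nor the direction of $h$ is prescribed.

For a probability measure $\mu$ on $\R$ with mean $0$ and variance $1$ put
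\[
\gamma(\mu):=\int y^3\,\mu(\dd y),\qquad q(\mu):=\max_{y\in\R}\mu(\{y\}),
\]
\[
D(\mu):=\int y^4\,\mu(\dd y)-\gamma(\mu)^2-1=\int\big(y^2-\gamma(\mu)y-1\big)^2\mu(\dd y).
\]
The bound $D(\mu)\geq0$ is Pearson's inequality, and equality holds precisely for two-point measures. Our three order parameters are
\[
D_n:=D(\mu_S),\qquad q_n:=q(\mu_S)=\max_kp_S(k),\qquad \gamma_n:=\gamma(\mu_S).
\]
They are explicit functions of the moduli $|b_{n,k}|$ and of one uniform random variable. For an arbitrary sequence of profiles and admissible $\xi$ we prove the following.
\begin{enumerate}
\item[(i)] The sequence $(\cX_n)$ is tight. Each of its limit points is the zero set, seen from a typical zero, of a mixture of random entire functions
\begin{equation}\label{eq:F}
F(u)=\sum_{j\geq1}\sqrt{p_j}\,\phi_j\xi_j\ee^{y_ju}+G_\nu(u),
\end{equation}
where $p_j\geq0$, $y_j\in\R$, the $\phi_j$ are random phases and $G_\nu$ is a Gaussian analytic function with spectral measure $\nu$. See Theorem~\ref{thm:structure}.
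\item[(ii)] The zeros {\bf crystallize} if and only if $D_n\to0$ in probability. See Theorem~\ref{thm:crystal} and, for arbitrary sign-symmetric coefficients, Corollary~\ref{cor:symmetric}.
\item[(iii)] The local statistics are {\bf universal} if and only if $q_n\to0$ in probability. In that case they can be read off from a single polynomial. See Theorem~\ref{thm:universal}.
\item[(iv)] The configuration $\cX_n$ converges to the zeros of the planar Gaussian analytic function $\sum_kg_ku^k/\sqrt{k!}$, seen from a typical zero, if and only if $\gamma_n\to0$ in probability. Here the $g_k$ are i.i.d.\ standard complex normal. See Theorem~\ref{thm:planar}. We call this the {\bf isotropic liquid} phase.
\end{enumerate}
Table~\ref{tab:1} collects these statements.

\begin{table}[ht]
\centering
\caption{Local forms of $P_n$. All limits in the first column are in probability, and $\mu$ is a limit point of $\mu_S$.}
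\label{tab:1}
\small
\begin{tabular}{llll}
\toprule
Condition & $\mu$ & Limiting form & Phase\\
\midrule
$D_n\to0$, $q_n\not\to0$ & two atoms & $A\ee^{au}+A'\ee^{a'u}$ & strong crystalline\\
$D_n\to0$, $q_n\to0$ & two atoms & the same, $A,A'$ Gaussian & weak crystalline\\
$q_n\to0$ & general & $G_\mu$ & universal\\
$\gamma_n\to0$ & normal & planar Gaussian function & isotropic liquid\\
none & general & \eqref{eq:F} & mixed\\
\bottomrule
\end{tabular}
\end{table}

The criteria recover the thresholds of \cite{KKM}; see Example~\ref{ex:single}. They also show that phases can coexist. For $b_{n,k}=\ee^{n\varphi(k/n)}$ with a generic smooth $\varphi$, the zeros split into an isotropic liquid and a crystal, in proportions given by the concave envelope of $\varphi$; see Corollary~\ref{cor:coexist}.

The results concern typical zeros. They say nothing about a prescribed angle, they give no rates, and they do not cover the self-inversive polynomials considered in \cite{BBL92,KKM}.

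\subsection{Relevant work on random polynomials.}
Convergence of rescaled random analytic functions, followed by Hurwitz's theorem, is an established route to local limits \cite{LMS,Shirai,KKM}. Universality of correlation functions was proved in \cite{TV,DNV,NV}. Those papers give rates at prescribed points. They need $2+\varepsilon$ moments, quantitative delocalization, and anti-concentration bounds that are verified ensemble by ensemble. The macroscopic distribution of zeros for exponential profiles was found in \cite{KZ}. For Taylor series with arbitrary weights, zero counts in large domains were studied in \cite{NNS2,KN}. We know of no earlier description of local limits for arbitrary profiles, and of no earlier necessary and sufficient conditions in that generality.

Several known ideas enter the proofs. Theorem~\ref{thm:growth} is a scale-free growth lemma in the tradition of Wiman--Valiron theory, where the distribution $p_s$ goes back to Rosenbloom \cite{Ros}; see also \cite{Hay}. Looking from a typical point, and the mass transport identity \eqref{eq:transport}, follow Benjamini and Schramm \cite{BS}. Evaluating at a random angle goes back to Salem and Zygmund \cite{SZ}. Radial counts are obtained from Jensen's formula, as in \cite{NNS2,Yakir,Kawada}. The functions $G_\nu$ are the stationary Gaussian analytic functions of \cite{Feld}. Lemma~\ref{lem:rigid} is a pathwise relative of Calabi rigidity \cite[Section 2.5]{HKPV}. The two deep inputs are the log-integrability theorem of Nazarov, Nishry and Sodin \cite{NNS} and Nazarov's form of Tur\'an's lemma \cite{Naz}. The former was combined with symmetrization in \cite{DNV}.

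\subsection{Organization of paper.}
Section~\ref{sec:radial} proves the compactness of $\mu_S$ and locates the zeros radially. Section~\ref{sec:local} describes the local limits. The three criteria are proved in Section~\ref{sec:phases}, and Section~\ref{sec:examples} contains examples. The Appendix contains the log-integrability lemma.

\subsection{Notation.}
The space of entire functions with locally uniform convergence is $\cA(\C)$. The space of locally finite point measures with the vague topology is $M_p(\C)$. By Hurwitz's theorem, the map $\zeros\colon\cA(\C)\setminus\{0\}\to M_p(\C)$ is continuous. Convergence in distribution is denoted by $\Longrightarrow$, and $\mathbb D_R:=\{|u|<R\}$. The angle $\Theta$ is uniform on $[0,2\pi)$ and independent of everything else. The dependence of $f,V,m,\sigma,\mu_s,S$ on $n$ is suppressed. Every statement about a sequence of profiles is equally valid along a subsequence of the degrees.

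\section{Radial distribution of zeros}\label{sec:radial}

Let $\cM$ be the set of probability measures on $\R$ with mean $0$, variance $1$ and finite exponential moments of all orders. Identifying $\mu$ with $u\mapsto\int\ee^{uy}\mu(\dd y)$ makes $\cM$ a closed subset of $\cA(\C)$, and we give it the induced topology. Put
\[
\Lambda_\mu(x):=\frac12\log\int\ee^{2xy}\mu(\dd y),\qquad \varsigma_\mu(x):=\sqrt{\Lambda_\mu''(x)/2},\qquad x\in\R.
\]
The tilted measure $\ee^{2xy-2\Lambda_\mu(x)}\mu(\dd y)$ has standard deviation $\varsigma_\mu(x)>0$. Its standardization is denoted by $\tau_x\mu\in\cM$. These three objects are jointly continuous in $(x,\mu)$, and $\gamma$ and $D$ are continuous on $\cM$.

The function $\Lambda_\mu$ is strictly convex, with $\Lambda_\mu(0)=\Lambda_\mu'(0)=0$. By Montel's theorem, a subset of $\cM$ is relatively compact if $\Lambda_\mu(\pm r)$ is bounded on it for each $r\in\mathbb N$. With $\sigma=\sigma(s)$ we have
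\begin{equation}\label{eq:tilt}
\begin{gathered}
\Lambda_{\mu_s}(x)=V(s+x/\sigma)-V(s)-m(s)x/\sigma,\\
\tau_x\mu_s=\mu_{s+x/\sigma},\qquad \varsigma_{\mu_s}(x)=\sigma(s+x/\sigma)/\sigma.
\end{gathered}
\end{equation}

The next theorem takes the place of all regularity assumptions on the profile.

\begin{theorem}[Regularity at a typical radius]\label{thm:growth}
For every profile and all $R,A>0$,
\begin{equation}\label{eq:growth}
\PP\Big\{m\Big(S+\frac R{\sigma(S)}\Big)-m\Big(S-\frac R{\sigma(S)}\Big)>A\,\sigma(S)\Big\}\leq\frac{16R}{A}.
\end{equation}
Consequently, the laws of $\mu_S$, over all $n$ and all profiles, form a tight family on $\cM$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the measure on $\R$ with density $m'=2\sigma^2$. Its total mass is $n$. For $s\in\R$ let $r(s)$ be the unique $r>0$ such that
\[
r\,\lambda((s-r,s+r))=AR,
\]
and put $I(s):=(s-r(s),s+r(s))$. Comparing nested intervals shows that $r$ is $1$-Lipschitz. Also $r\geq AR/n$, and $r(s)\to\infty$ as $|s|\to\infty$.

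If the event in \eqref{eq:growth} holds at $S=s$, then $r(s)<R/\sigma(s)$, that is, $2\sigma^2(s)<2R^2/r(s)^2$. Its probability is therefore at most
\begin{equation}\label{eq:growth2}
\frac{2R^2}{n}\int_\R\frac{\dd s}{r(s)^2}.
\end{equation}

Choose $s_1,s_2,\ldots$ successively. The point $s_j$ minimizes $r$ over the closed set of those $s$ for which $I(s)$ is disjoint from $I(s_1),\ldots,I(s_{j-1})$, and we stop if this set is empty. Put $r_j:=r(s_j)$. If the process does not stop, then $|s_j|\to\infty$ and so $r_j\to\infty$. Hence every $I(s)$ meets some $I(s_j)$. For the first such $j$ we have $r_j\leq r(s)$, and therefore $|s-s_j|<2r(s)$. It follows that
\[
\int_\R\frac{\dd s}{r(s)^2}\leq\sum_j\int_\R\frac{\dd s}{\max(r_j,|s-s_j|/2)^2}=\sum_j\frac8{r_j}=\frac8{AR}\sum_j\lambda(I(s_j))\leq\frac{8n}{AR}.
\]
Together with \eqref{eq:growth2}, this gives \eqref{eq:growth}.

Off the event in \eqref{eq:growth}, formula \eqref{eq:tilt} gives $|\Lambda_{\mu_S}'|\leq A$ on $[-R,R]$, so $\Lambda_{\mu_S}(\pm R)\leq AR$. Apply this with $R=r$ and $A=16r2^r/\varepsilon$ for all $r\in\mathbb N$. We obtain a compact set, depending only on $\varepsilon$, that contains $\mu_S$ with probability at least $1-\varepsilon$.
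\end{proof}

We deduce that most zeros lie within a bounded number of local spacings of the radius predicted by the profile.

\begin{theorem}[Radial rigidity]\label{thm:radial}
Let $\xi$ be admissible, and let $t_1\leq\cdots\leq t_n$ be the logarithms of the moduli of the zeros of $P_n$. Then $\sigma(S)\,(t_{\lceil m(S)\rceil}-S)$ is tight in $\R$ and $\mu_{\Re\zeta}$ is tight in $\cM$, uniformly over all $n$ and all profiles.
\end{theorem}

\begin{proof}
By Jensen's formula,
\[
J(s):=\frac1{2\pi}\int_0^{2\pi}\log|f(s+\ii\theta)|\,\dd\theta={\rm const}+\sum_{j=1}^n\max(s,t_j).
\]
Lemma~\ref{lem:log} gives $\E|V(s)-J(s)|\leq C$, where $C$ depends only on the law of $\xi$.

Fix $s$ and write $m=m(s)$, $\sigma=\sigma(s)$, $\Lambda=\Lambda_{\mu_s}$. If $t_{\lceil m\rceil}>s+R/\sigma$, the slope of $J$ on $[s,s+R/\sigma]$ is at most $m$. By \eqref{eq:tilt},
\[
(V-J)(s+R/\sigma)-(V-J)(s)\geq\Lambda(R).
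\]
If $t_{\lceil m\rceil}<s-R/\sigma$, the slope of $J$ on $[s-R/\sigma,s]$ is at least $m$, and the same inequality holds with $-R$ in place of $R$. Markov's inequality yields
\[
\PP\{\sigma|t_{\lceil m\rceil}-s|>R\}\leq\frac{2C}{\Lambda(R)}+\frac{2C}{\Lambda(-R)}.
\]
For $R\geq1$ we have $\Lambda(\pm R)\geq R\Lambda(\pm1)$, and $\Lambda_\mu(\pm1)$ is bounded away from zero on compact subsets of $\cM$. Theorem~\ref{thm:growth} now gives the first claim.

The index $\lceil m(S)\rceil$ is uniform on $\{1,\ldots,n\}$ and independent of the coefficients. So $\Re\zeta$ has the law of $t:=t_{\lceil m(S)\rceil}$. The second claim follows from $\mu_t=\tau_{\sigma(S)(t-S)}\mu_S$.
\end{proof}

\section{Local limits of the zeros}\label{sec:local}

Throughout this section $\xi$ is admissible.

\subsection{Scaling windows}
Put $y_s(k):=(k-m(s))/\sigma(s)$ and
\begin{align*}
F_{s,\theta}(u)&:=\ee^{-V(s)-m(s)u/\sigma(s)}f\Big(s+\ii\theta+\frac u{\sigma(s)}\Big)\\
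&\phantom{:}=\sum_{k=0}^n\sqrt{p_s(k)}\,\ee^{\ii\arg b_{n,k}+\ii k\theta}\,\xi_k\,\ee^{y_s(k)u}.
\end{align*}
The zero set of this function is $\sigma(s)(\mathcal Z-s-\ii\theta)$. Moreover,
\begin{equation}\label{eq:shift}
|F_{s,\theta}(u+\ii y)|=|F_{s,\theta+y/\sigma(s)}(u)|,\qquad \E|F_{s,\Theta}(u)|^2=\ee^{2\Lambda_{\mu_s}(\Re u)}.
\end{equation}
By Lemma~\ref{lem:log}, the variables
\begin{equation}\label{eq:UI}
\log|F_{s,\Theta}(u)|-\Lambda_{\mu_s}(\Re u)
\end{equation}
are uniformly integrable over all profiles, all $s$ and all $u$.

Suppose that $\mu_s$ ranges over a compact subset of $\cM$. Then $\E\sup_{\mathbb D_R}|F_{s,\Theta}|^2$ is bounded for each $R$, by \eqref{eq:shift} and subharmonicity. So the functions $F_{s,\Theta}$ are tight in $\cA(\C)$. By Jensen's formula,
\begin{equation}\label{eq:count}
\#\big(\zeros F_{s,\Theta}\cap\mathbb D_R\big)\leq\log\sup_{\mathbb D_{\ee R}}|F_{s,\Theta}|-\log|F_{s,\Theta}(0)|,
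\end{equation}
so these counts are uniformly integrable as well.

For a finite measure $\nu$ with all exponential moments, let $G_\nu$ be the centered Gaussian entire function with
\[
\E[G_\nu(u)\overline{G_\nu(v)}]=\int\ee^{y(u+\bar v)}\nu(\dd y),\qquad\E[G_\nu(u)G_\nu(v)]=0.
\]

\begin{prop}\label{prop:window}
Consider a sequence of profiles and reals $s_n$ such that $\mu_{s_n}\to\mu$ in $\cM$. There are a subsequence, numbers $p_1\geq p_2\geq\cdots\geq0$ and $y_j\in\R$, and random variables $\phi_j$ of modulus one, none of which depends on the law of $\xi$, with the following properties. The measure $\nu:=\mu-\sum_jp_j\delta_{y_j}$ is non-negative. Along the subsequence, $q(\mu_{s_n})\to p_1$ and $F_{s_n,\Theta}\Longrightarrow F$, where $F$ is given by \eqref{eq:F} with $(\phi_j)$, $(\xi_j)$ and $G_\nu$ independent.
\end{prop}

\begin{proof}
List the weights $p_{s_n}(k)$ in decreasing order as $p_{n,1}\geq p_{n,2}\geq\cdots$, padded with zeros. Let $y_{n,j}$ and $\phi_{n,j}$ be the corresponding values of $y_{s_n}(k)$ and $\ee^{\ii\arg b_{n,k}+\ii k\Theta}$.

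Pass to a subsequence along which $p_{n,j}\to p_j$ for all $j$, $y_{n,j}\to y_j$ whenever $p_j>0$, and $(\phi_{n,j})_j\Longrightarrow(\phi_j)_j$. Choose $L_n\to\infty$ so slowly that
\[
\sum_{j\leq L_n}p_{n,j}\delta_{y_{n,j}}\to\sum_jp_j\delta_{y_j}\qquad\text{weakly}.
\]
Then $\nu_n:=\sum_{j>L_n}p_{n,j}\delta_{y_{n,j}}\to\nu$ weakly. These measures are dominated by $\mu_{s_n}$, so their exponential moments converge too.

Write $F_{s_n,\Theta}=F_n'+F_n''$, where $F_n'$ collects the terms with $j\leq L_n$. For fixed $L$, the terms with $L<j\leq L_n$ have a second moment that tends to $\sum_{j>L}p_j\ee^{2y_j\Re u}$, which is small for large $L$. Hence $F_n'$ converges in finite-dimensional distributions to the series in \eqref{eq:F}.

Conditionally on $\Theta$, the function $F_n''$ is independent of $F_n'$. It is a sum of independent centered terms with covariance $\int\ee^{y(u+\bar v)}\nu_n(\dd y)$. Since $p_{n,j}\leq1/j$, for each real $x$ we have
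\begin{equation}\label{eq:small}
\sum_{j>L_n}p_{n,j}^2\ee^{2xy_{n,j}}\leq L_n^{-1}\ee^{2\Lambda_{\mu_{s_n}}(x)}\to0.
\end{equation}
With $x=2\Re u$, this shows that the largest coefficient of $F_n''(u)$ tends to zero, so Lindeberg's condition holds. With $x=\Re(u+v)$ and Parseval's identity, it shows that $\E[F_n''(u)F_n''(v)\mid\Theta]\to0$ in $L^2$.

Thus the finite-dimensional distributions of $F_n''$, conditionally on $\Theta$, converge in probability to those of $G_\nu$. This gives joint convergence with independent limits. Tightness was checked above.
\end{proof}

A distributional limit $F$ of $F_{s_n,\Theta}$ with $\mu_{s_n}\to\mu$ will be called a \emph{local limit with spectral measure} $\mu$. By \eqref{eq:F}, \eqref{eq:UI} and Fatou's lemma, it satisfies
\begin{equation}\label{eq:limitprops}
\E[F(u)\overline{F(v)}]=\int\ee^{y(u+\bar v)}\mu(\dd y),\qquad \E\big|\log|F(u)|-\Lambda_\mu(\Re u)\big|\leq C,
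\end{equation}
with $C$ depending only on the law of $\xi$. In particular, $F\not\equiv0$ a.s. By \eqref{eq:shift}, the laws of $|F|$ and of $\zeros F$ are invariant under vertical translations.

Call an entire function $H\not\equiv0$ \emph{tame} if, for some continuous $g\colon\R\to\R$,
\[
\limsup_{r\to\infty}\frac1{r^2}\int_{\mathbb D_r}\big|\log|H(u)|-g(\Re u)\big|\,\dd^2u<\infty.
\]
If $H$ is tame, then so is $u\mapsto H(cu+v)$ for $c>0$ and $v\in\C$.

\begin{lemma}\label{lem:rigid}
A local limit $F$ has the following two properties almost surely.
\begin{enumerate}
\item[(a)] If $H$ is tame and has the same zeros as $F$, then $F(u)=c\,\ee^{\lambda u}H(u)$ with $c\neq0$ and $\lambda\in\R$.
\item[(b)] $F$ has infinitely many distinct zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:limitprops} and Fatou's lemma, there is a.s.\ a sequence $r_j\to\infty$ along which
\[
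r_j^{-2}\int_{\mathbb D_{r_j}}\big|\log|F(u)|-\Lambda_\mu(\Re u)\big|\,\dd^2u
\]
is bounded. The harmonic function $h:=\log|F/H|$ can then be written as $g_1(\Re u)+h_1(u)$, where $\int_{\mathbb D_{r_j}}|h_1|=O(r_j^2)$.

Take a smooth radial probability density $\chi$ supported in $\mathbb D_{1/2}$, and put $\chi_r:=r^{-2}\chi(\cdot/r)$. Let $\partial_y$ be the vertical derivative. Convolution with $\partial_y\chi_r$ annihilates functions of $\Re u$. By the mean value property, for each fixed $v$,
\[
\partial_yh(v)=(h*\partial_y\chi_{r_j})(v)=(h_1*\partial_y\chi_{r_j})(v)=O(1/r_j).
\]
So $h$ depends only on $\Re u$. Being harmonic, it is affine, which proves (a).

(b) A vertically stationary point process is a.s.\ empty or infinite, since otherwise the largest imaginary part of its points would have a translation invariant law. If $F$ has no zeros, then (a) with $H=1$ shows that $\log|F(x)F(-x)|$ does not depend on $x\in\R$. This has probability zero by \eqref{eq:limitprops}, because $\Lambda_\mu(\pm x)\to\infty$ as $x\to\infty$.
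\end{proof}

\subsection{The view from a typical zero}
For a bounded measurable function $\Phi$ on $\cM\times M_p(\C)$ define
\begin{equation}\label{eq:T}
\cT\Phi(\mu,Z):=\sum_{u\in Z}\varsigma^2\,\ee^{-\varsigma^2|u|^2}\,\Phi\big(\tau_{\Re u}\mu,\ \varsigma\,(Z-u)\big),\qquad\varsigma=\varsigma_\mu(\Re u).
\end{equation}

\begin{theorem}[Structure of the limits]\label{thm:structure}
Every sequence of profiles has a subsequence along which $(\mu_S,F_{S,\Theta})\Longrightarrow(\mu,F)$, where the law of $(\mu,F)$ is a mixture of laws of pairs formed by a deterministic measure and a local limit with that spectral measure. Along any such subsequence,
\begin{equation}\label{eq:palm}
\E\,\Phi(\mu_{\Re\zeta},\cX_n)\to\E\,\cT\Phi(\mu,\zeros F)
\end{equation}
for all bounded continuous $\Phi$. In particular, $\E\,\cT1(\mu,\zeros F)=1$, so $\cX_n$ converges in distribution along the subsequence.
\end{theorem}

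\begin{proof}
{\sc Compactness.} Let $\mathcal L_s$ be the law of $(\mu_s,F_{s,\Theta})$. For compact $\cK\subset\cM$, the laws $\mathcal L_s$ with $\mu_s\in\cK$ form a relatively compact family. By Theorem~\ref{thm:growth}, the random probability measures $\mathcal L_S$ are tight. Along a subsequence, Skorokhod's theorem realizes them as an a.s.\ convergent sequence. Each realization of the limit is a limit of laws $\mathcal L_{s_n}$, so it is the law of a spectral measure together with a local limit. Averaging proves the first claim.

\smallskip\noindent
{\sc Mass transport.} Fix the coefficients. The pair $(S,\Theta)$ has density $\sigma^2(s)/(\pi n)$ on $\R\times[0,2\pi)$. A point $w\in\mathcal Z$ corresponds to the zero $u=\sigma(s)(w-s-\ii\theta)$ of $F_{s,\theta}$. Write $\sigma_w:=\sigma(\Re w)$. By \eqref{eq:tilt}, the term of $\cT\Phi(\mu_s,\zeros F_{s,\theta})$ indexed by $u$, multiplied by the density, equals
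\[
\frac1n\cdot\frac{\sigma_w^2}{\pi}\,\ee^{-\sigma_w^2|w-s-\ii\theta|^2}\,\Phi\big(\mu_{\Re w},\sigma_w(\mathcal Z-w)\big).
\]
Sum over the translates $w+2\pi\ii\Z$ and integrate over $(s,\theta)$. The Gaussian density integrates to one, and we obtain
\begin{equation}\label{eq:transport}
\E\big[\Phi(\mu_{\Re\zeta},\cX_n)\mid(\xi_k)\big]=\E\big[\cT\Phi(\mu_S,\zeros F_{S,\Theta})\mid(\xi_k)\big].
\end{equation}

\noindent
{\sc No zeros are lost.} Let $U$ be an independent standard complex normal variable. Insert a factor $\omega(\mu_S,u)\geq0$ into each term of $\cT1(\mu_S,\zeros F_{S,\Theta})$. The same computation, with $s+\ii\theta=w-U/\sigma_w$, shows that the expectation of the resulting sum is
\[
\E\,\omega\big(\tau_{-\Re U}\,\mu_{\Re\zeta},\ \varsigma_{\mu_{\Re\zeta}}(-\Re U)\,U\big).
\]
The argument of $\omega$ is a continuous function of $(\mu_{\Re\zeta},U)$, so it is tight by Theorem~\ref{thm:radial}.

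Hence for every $\varepsilon>0$ there are a compact $\cK$ and an $R$, the same for all profiles, such that the terms with $\mu_S\notin\cK$ or $|u|\geq R$ contribute at most $\varepsilon$ to $\E\,\cT1$. The sum of the other terms is at most a constant times the count in \eqref{eq:count}, on the event $\mu_S\in\cK$. Therefore the variables $\cT1(\mu_S,\zeros F_{S,\Theta})$ are uniformly integrable.

Let $\cT_R\Phi$ be the sum \eqref{eq:T} with the extra factor $\min(1,(2-|u|/R)^+)$ in each term. For bounded continuous $\Phi$, this is a continuous function on $\cM\times M_p(\C)$. Evaluated at $(\mu_S,\zeros F_{S,\Theta})$, it is uniformly integrable and satisfies
\begin{equation}\label{eq:trunc}
\E|\cT\Phi-\cT_R\Phi|\leq\varepsilon\|\Phi\|_\infty.
\end{equation}
Thus $\E\,\cT_R\Phi$ converges to its value at $(\mu,\zeros F)$. For $\Phi=1$ that value lies in $[1-\varepsilon,1]$, so monotone convergence gives $\E\,\cT1(\mu,\zeros F)=1$. Letting $R\to\infty$ and $\varepsilon\to0$ in \eqref{eq:transport} and \eqref{eq:trunc} proves \eqref{eq:palm}.
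\end{proof}

The weights in \eqref{eq:T} are positive, and $\zeros F$ is a.s.\ non-empty. This gives a transfer principle that will be used repeatedly:
\begin{equation}\label{eq:transfer}
\parbox{0.85\textwidth}{A Borel property of configurations that is invariant under translations and dilations holds a.s.\ for the limit of $\cX_n$ if and only if it holds a.s.\ for $\zeros F$.}
\end{equation}

\begin{rem}[There is no gas phase]
Let $F$ be a local limit and let $\psi$ be smooth and compactly supported. The zero measure of $F$ is $\frac1{2\pi}\Delta\log|F|$, so \eqref{eq:limitprops} gives, for all $r>0$,
\[
\E\Big|\sum_{u\in\zeros F}\psi(u/r)-\frac1{2\pi}\int\psi(u/r)\Lambda_\mu''(\Re u)\,\dd^2u\Big|\leq\frac C{2\pi}\|\Delta\psi\|_{L^1}.
\]
Smooth linear statistics thus have bounded fluctuations on all scales. In particular, the zeros of a local limit never form a Poisson process.
\end{rem}

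\section{The phases}\label{sec:phases}

\subsection{Case \texorpdfstring{$D_n\to0$}{Dn to 0}: the crystalline phase}

\begin{theorem}\label{thm:crystal}
Let $\xi$ be admissible and let the profiles be arbitrary. The zeros of $P_n$ crystallize if and only if $D_n\to0$ in probability. In that case every limit point of $\cX_n$ is a.s.\ a vertical lattice $h\Z$, $h\in\ii\R$.
\end{theorem}

\begin{proof}
It suffices to argue along a subsequence as in Theorem~\ref{thm:structure}. Let $\cX$ be the limit of $\cX_n$. Since $D_n\Longrightarrow D(\mu)$, we have $D_n\to0$ in probability if and only if $\mu$ is a.s.\ a two-point measure.

\smallskip\noindent
{\sc Sufficiency.} A local limit whose spectral measure is supported on $\{a,a'\}$ has the form $A\ee^{au}+A'\ee^{a'u}$, by \eqref{eq:F}. Its zero set is non-empty, so it is a translated vertical lattice of simple zeros. By \eqref{eq:transfer}, $\cX$ is a.s.\ a vertical lattice through $0$.

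Each lattice is an interior point of the set of configurations in which $0$ is $M$-crystalline. By the portmanteau theorem, $\zeta$ is $M$-crystalline with probability tending to one. This probability is the expected proportion of $M$-crystalline zeros, so the zeros crystallize.

\smallskip\noindent
{\sc Necessity.} Suppose the zeros crystallize. Choose $M_n\to\infty$ so slowly that $\zeta$ is $M_n$-crystalline with probability tending to one. Use Skorokhod's theorem and a further subsequence. We may then assume that, almost surely, $\cX_n\to\cX$ and $0$ is eventually $M_n$-crystalline in $\cX_n$, with some step $h_n$.

The steps cannot accumulate at $0$, because $\cX$ is locally finite. They cannot accumulate at $\infty$, because $\cX$ is infinite by Lemma~\ref{lem:rigid}(b) and \eqref{eq:transfer}. Hence $\cX=h\Z$ for some $h\neq0$. By \eqref{eq:transfer}, $\zeros F$ is a.s.\ of the form $u_0+h'\Z$.

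The same then holds for almost every component of the mixture. Fix such a component, so that $\mu$ is deterministic and $F$ is a local limit. If $h'\notin\ii\R$, the line containing the zeros crosses the imaginary axis at exactly one point. By vertical stationarity this has probability zero.

So $F$ has the same zeros as $H(u):=1-\ee^{\beta(u-u_0)}$, where $\beta=2\pi/|h'|$. This function is tame, with $g(x)=\beta(x-\Re u_0)^+$. Lemma~\ref{lem:rigid}(a) gives
\[
F(u)=A\ee^{au}+A'\ee^{a'u},\qquad AA'\neq0,
\]
with real $a<a'$ that are possibly random.

As $x\to+\infty$, we have $x^{-1}\log|F(x)|\to a'$ a.s., while $x^{-1}(\log|F(x)|-\Lambda_\mu(x))\to0$ in probability by \eqref{eq:limitprops}. Hence $a'=\lim\Lambda_\mu(x)/x$ is deterministic. Letting $x\to-\infty$ shows the same for $a$. By the covariance formula in \eqref{eq:limitprops},
\[
\int(y-a)^2(y-a')^2\,\mu(\dd y)=\E\big|F''(0)-(a+a')F'(0)+aa'F(0)\big|^2=0.
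\]
Thus $\mu$ is a two-point measure.
\end{proof}

Since the profile is arbitrary, it may itself be random.

\begin{corollary}[Crystallization without moment or independence assumptions]\label{cor:symmetric}
Let $a_n=(a_{n,0},\ldots,a_{n,n})$ be random vectors in $\C^{n+1}$ with $a_{n,0}a_{n,n}\neq0$ a.s. Suppose that the law of $a_n$ is unchanged when the sign of any one coordinate is reversed. The zeros of $\sum_ka_{n,k}z^k$ crystallize if and only if $D_n\to0$ in probability, where $D_n$ is computed from the random profile $a_n$.
\end{corollary}

\begin{proof}
Multiplying the coefficients by independent random signs does not change their joint law. For a deterministic profile $b$ and $\xi$ a random sign, put
\[
d(b):=\E\min(D(\mu_S),1),\qquad c(b):=\sum_{M\geq3}2^{-M}\,\PP\{\zeta\text{ is not $M$-crystalline}\}.
\]
By Theorem~\ref{thm:crystal}, $d\to0$ along a sequence of profiles if and only if $c\to0$. Place the $a_n$ on one probability space and pass to a.s.\ convergent subsequences. This shows that $d(a_n)\to0$ in probability if and only if $c(a_n)\to0$ in probability, which is the claim.
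\end{proof}

\begin{rem}
Convergence in probability cannot be replaced by convergence in mean. Differentiating \eqref{eq:V} gives
\[
D(\mu_s)=2+\frac{(\log\sigma^2)''(s)}{4\sigma^2(s)}.
\]
Integrating against the density of $S$, we find $\E[D_n]=2-2/n$ whenever $b_{n,1}b_{n,n-1}\neq0$. For such profiles, crystallization means that this fixed total is carried by a set of radii of vanishing probability.
\end{rem}

\begin{rem}
A criterion in terms of the deterministic profile needs some condition on $\xi$ near zero. The profile with $b_{n,0}=b_{n,n}=1$ and all other entries $1/n$ has $D_n\to0$ in probability; see Example~\ref{ex:single}. But on the event $\xi_0=\xi_n=0$, all the remaining coefficients have equal weights.
\end{rem}

\subsection{Case \texorpdfstring{$q_n\to0$}{qn to 0}: universality}
Fix a bounded metric for the weak convergence of laws on $M_p(\C)$. Let $d^\xi(s)$ be the distance between the law of $\zeros F_{s,\Theta}$ and the same law for standard complex normal coefficients. Call a sequence of profiles \emph{universal} if $d^\xi(S)\to0$ in probability for every admissible $\xi$.

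\begin{theorem}\label{thm:universal}
A sequence of profiles is universal if and only if $q_n\to0$ in probability. In that case, for every admissible $\xi$ and every bounded continuous $\Phi$ on $M_p(\C)$,
\begin{equation}\label{eq:quenched}
\frac1n\sum_{w\in\mathcal Z,\ 0\leq\Im w<2\pi}\Phi\big(\sigma(\Re w)(\mathcal Z-w)\big)-\E\,\Phi(\cX_n^{\rm G})\to0\qquad\text{in }L^1,
\end{equation}
where $\cX_n^{\rm G}$ is $\cX_n$ for standard complex normal coefficients and the same profile.
\end{theorem}

\begin{proof}
{\sc Sufficiency.} Suppose that $q_n\to0$ in probability but $d^\xi(S)$ does not tend to $0$ in probability. By Theorem~\ref{thm:growth}, along a subsequence we can choose $s_n$ such that $\mu_{s_n}\to\mu$, $q(\mu_{s_n})\to0$ and $d^\xi(s_n)\geq\varepsilon>0$. Proposition~\ref{prop:window} gives $F_{s_n,\Theta}\Longrightarrow G_\mu$ for both coefficient laws. This is a contradiction.

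\smallskip\noindent
{\sc Proof of \eqref{eq:quenched}.} Let $(S',\Theta')$ be an independent copy of $(S,\Theta)$. First take deterministic $s=s_n$ and $s'=s_n'$ such that $\mu_s\to\mu$, $\mu_{s'}\to\mu'$ and $q(\mu_s)+q(\mu_{s'})\to0$.

Given the two angles, the covariances of $F_{s,\Theta}(u)$ with $F_{s',\Theta'}(v)$ and with its conjugate are trigonometric polynomials in $\Theta\mp\Theta'$. By Parseval's identity, their second moments are at most
\[
\max_k\big(p_s(k)\ee^{2y_s(k)\Re u}\big)\,\ee^{2\Lambda_{\mu_{s'}}(\Re v)},
\]
which tends to zero as in \eqref{eq:small}. Lindeberg's theorem, applied conditionally on the angles as before, shows that $(F_{s,\Theta},F_{s',\Theta'})$ converges to a pair of independent functions $G_\mu$ and $G_{\mu'}$.

Now pass to a subsequence with $\mu_S\Longrightarrow\mu$, and apply Skorokhod's theorem to $(\mu_S,q_n)$. We find that $(\mu_S,F_{S,\Theta})$ and $(\mu_{S'},F_{S',\Theta'})$ converge jointly to two independent copies of $(\mu,G_\mu)$. Hence, for every bounded continuous $\Psi$, the variance of
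\[
\E[\Psi(\mu_S,\zeros F_{S,\Theta})\mid(\xi_k)]
\]
tends to zero.

By \eqref{eq:trunc} and uniform integrability, $\cT\Phi$ is approximated in $L^1$ by such functions $\Psi$, uniformly in $n$. So \eqref{eq:transport} shows that the average in \eqref{eq:quenched} converges in $L^1$ to $\E\,\cT\Phi(\mu,\zeros G_\mu)$. This constant does not depend on $\xi$, which proves \eqref{eq:quenched}.

\smallskip\noindent
{\sc Necessity.} Let $g$ be standard complex normal and let $\epsilon$ be an independent random sign. The variables
\[
\xi^\eta:=\sqrt{1+\eta\epsilon}\;g,\qquad\eta\in\{0,\tfrac12,\tfrac13,\ldots\},
\]
are admissible. Suppose that the profiles are universal but $q_n$ does not tend to $0$ in probability. Along a subsequence we can choose $s_n$ such that $\mu_{s_n}\to\mu$, $q(\mu_{s_n})\geq c>0$ and $d^{\xi^\eta}(s_n)\to0$ for all these $\eta$. Proposition~\ref{prop:window} provides local limits $F^\eta$ with common data $(p_j,y_j)$ and $p_1\geq c$. Their zero sets all have the same law.

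Put
\[
p_j(x):=p_j\ee^{2xy_j-2\Lambda_\mu(x)},\qquad Y_x:=\sum_jp_j(x)\epsilon_j\in[-1,1],
\]
where the $\epsilon_j$ are the signs appearing in $F^\eta$. Given these signs, $F^\eta(u)$ is a circular Gaussian variable with variance $\ee^{2\Lambda_\mu(x)}(1+\eta Y_x)$, where $x=\Re u$. Therefore
\[
\E\log|F^\eta(u)|-\E\log|F^0(u)|=\tfrac12\,\E\log(1+\eta Y_x).
\]
The mean zero measures of $F^\eta$ and $F^0$ coincide, so the left-hand side is harmonic. The right-hand side is bounded and continuous in $x$. Hence it does not depend on $x$.

It is also analytic in $\eta$ for $|\eta|<1$, and our values of $\eta$ accumulate at $0$. So the moments of $Y_x$, and hence its law, do not depend on $x$. The characteristic function of $Y_x$ is $t\mapsto\prod_j\cos(tp_j(x))$, and its first positive zero is $\pi/(2\max_jp_j(x))$. It follows that $\max_jp_j(x)=p_1$ for every $x\in\R$.

If $p_j>0$, then $\log p_j(x)$ is strictly concave, so $p_j(x)=p_1$ for at most two values of $x$. There are only countably many indices $j$, and we have a contradiction.
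\end{proof}

\subsection{Case \texorpdfstring{$\gamma_n\to0$}{gamma n to 0}: the isotropic liquid phase}
Let $G_\star:=G_\mu$ for $\mu$ standard normal. Its covariance is $\ee^{(u+\bar v)^2/2}$. So $\ee^{-u^2/2}G_\star(u)$ has covariance $\ee^{u\bar v}$ and is the planar Gaussian analytic function. Its zero set is invariant under isometries of $\C$ and has intensity $1/\pi$; see \cite[Sections 2.3 and 2.4]{HKPV}. Let $\Pi$ be the Palm distribution of this zero set.

\begin{theorem}\label{thm:planar}
Let $\xi$ be admissible and let the profiles be arbitrary. The law of $\cX_n$ converges to $\Pi$ if and only if $\gamma_n\to0$ in probability. In that case $q_n\to0$ in probability, so that \eqref{eq:quenched} holds.
\end{theorem}

\begin{proof}
Work along a subsequence with $\mu_S\Longrightarrow\mu$. Further subsequences as in Theorem~\ref{thm:structure} are taken without mention.

\smallskip\noindent
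{\sc Sufficiency.} We first show that $\mu$ is a.s.\ normal. This statement does not involve $\xi$, so we may take $\xi$ standard complex normal. Then $\Re\zeta$ has the law of $S$. Also, a local limit with spectral measure $\mu$ has the law of $G_\mu$, whose zeros have intensity $\varsigma_\mu^2(\Re u)/\pi$.

Apply \eqref{eq:palm} to $\Phi(\mu,Z)=\min(|\gamma(\mu)|,1)$. With $\varsigma=\varsigma_\mu(\Re u)$, we get
\[
0=\E\int_\C\frac{\varsigma^4}{\pi}\,\ee^{-\varsigma^2|u|^2}\min\big(|\gamma(\tau_{\Re u}\mu)|,1\big)\,\dd^2u.
\]
So, almost surely, $\gamma(\tau_x\mu)=0$ for all $x$. This means that $\Lambda_\mu'''\equiv0$, so $\mu$ is standard normal.

The normal law has no atoms. Hence $q_n\to0$ in probability, and for every admissible $\xi$ all $p_j$ in \eqref{eq:F} vanish. Thus $F=G_\star$ and $\varsigma_\mu\equiv1$. By the definition of the Palm distribution, the right-hand side of \eqref{eq:palm} is
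\[
\E\sum_{u\in\zeros G_\star}\ee^{-|u|^2}\Phi(\zeros G_\star-u)=\int\Phi\,\dd\Pi.
\]

\noindent
{\sc Necessity.} The field $\log|G_\star(u)|-(\Re u)^2$ is integrable and stationary in $\C$. By the ergodic theorem, $G_\star$ is a.s.\ tame. Moreover, $G_\star$ is stationary under vertical shifts, and mixing because its covariance tends to zero. The ergodic theorem in the spaces $C[-r,r]$ gives, almost surely,
\begin{equation}\label{eq:ergodic}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|G_\star(x+\ii y)|^2\,\dd y=\ee^{2x^2}\qquad\text{for all }x\in\R.
\end{equation}
Fix a $\sigma$-compact set of tame functions that satisfy \eqref{eq:ergodic} and that contains $G_\star$ a.s. The translated and dilated zero sets of its elements form a $\sigma$-compact set of full $\Pi$-measure.

Suppose the law of $\cX_n$ converges to $\Pi$. By \eqref{eq:transfer} and Lemma~\ref{lem:rigid}(a), almost every component of the mixture in Theorem~\ref{thm:structure} satisfies, a.s.,
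\[
F(u)=c\,\ee^{\lambda u}G(\beta u+v)
\]
with $\lambda\in\R$, $\beta>0$ and $G$ in the set just fixed. Fix such a component, so that $\mu$ is deterministic. By \eqref{eq:ergodic},
\[
Q(x):=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|F(x+\ii y)|^2\,\dd y=B\,\ee^{2\beta^2x^2+2\lambda'x},
\]
where $B>0$, $\beta$ and $\lambda'$ are possibly random.

By Birkhoff's theorem, $Q(x)$ is the conditional expectation of $|F(x)|^2$ given the vertically invariant events. So $\E Q(x)=\ee^{2\Lambda_\mu(x)}$, which bounds the mean of the positive part of $\frac12\log Q(x)-\Lambda_\mu(x)$. The conditional Jensen inequality and \eqref{eq:limitprops} bound the mean of the negative part. Hence
\[
\sup_{x\in\R}\E\big|\tfrac12\log B+\beta^2x^2+\lambda'x-\Lambda_\mu(x)\big|<\infty.
\]
Divide by $x^2$ and let $x\to\infty$ to see that $\beta$ is deterministic. Then divide by $x$ to see that $\lambda'$ is deterministic. Therefore
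\[
\ee^{2\Lambda_\mu(x)}=\E Q(x)=\E[B]\,\ee^{2\beta^2x^2+2\lambda'x},
\]
and $\mu$ is normal. It follows that $\gamma_n\Longrightarrow\gamma(\mu)=0$.
\end{proof}

\section{Examples and coexistence of phases}\label{sec:examples}

\begin{ex}[Profiles with a single scale]\label{ex:single}
Suppose that, for some $s_n$, the law of $K/n$ under $p_{s_n}$ converges to a measure $\rho$ on $[0,1]$ whose support contains $0$ and $1$. Under $p_{s_n+x/n}$ it then converges to $\rho_x(\dd y)\propto\ee^{2xy}\rho(\dd y)$, whose mean increases from $0$ to $1$ with $x$. Hence $n(S-s_n)$ is tight, and $\mu_S$ converges in distribution to the standardization of a random tilt of $\rho$.

By Theorems~\ref{thm:crystal} and~\ref{thm:universal}, the zeros crystallize if and only if $\rho$ is supported on $\{0,1\}$. The profiles are universal if and only if $\max_kp_{s_n}(k)\to0$. Here are three instances.

(a) Let $b_{n,k}=k^\alpha\ell(k)$ for $k\geq1$, with $\ell$ slowly varying, and let $b_{n,0}=1$. For $\alpha>-1/2$ take $s_n=0$; then $\rho(\dd y)=(2\alpha+1)y^{2\alpha}\dd y$. For $\alpha\leq-1/2$ take $s_n=\log r_n$, with the radius $r_n$ of \cite{KKM}. It is shown in \cite[Section 3.4]{KKM} that $\E|P_n(r_n\ee^{x/n})|^2$ is asymptotically proportional to $c+\ee^{2x}$ with $c>0$, so $\rho$ is supported on $\{0,1\}$. In both cases the largest weight tends to zero exactly when $\sum_kk^{2\alpha}\ell^2(k)=\infty$. These are the thresholds of \cite{KKM}.

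(b) Let $b_{n,0}=b_{n,n}=1$, let all other entries equal $\beta_n\leq1$, and suppose that $n\beta_n^2\to\lambda\in[0,\infty]$. Then $\rho\propto\delta_0+\delta_1+\lambda\,\dd y$, which is read as Lebesgue measure when $\lambda=\infty$. The zeros crystallize only for $\lambda=0$, and they are universal only for $\lambda=\infty$. The scale $\beta_n\asymp n^{-1/2}$ is the one found in \cite{BBL92,BBL96} for the self-inversive version of this model.

(c) Every $\rho$ as above arises from universal profiles, by smoothing and discretizing. So every compactly supported measure in $\cM$ occurs as a spectral measure. If $\rho$ has three atoms with incommensurable gaps, the local limit is quasi-periodic in the vertical direction and its zeros do not form a lattice.
\end{ex}

The last result concerns exponential profiles. The macroscopic distribution of their zeros is governed by the concave envelope of the profile \cite{KZ}. The same envelope decides the local phase.

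\begin{corollary}[Coexistence of liquid and crystal]\label{cor:coexist}
Let $b_{n,k}=\ee^{n\varphi(k/n)}$, where $\varphi\in C[0,1]\cap C^2(0,1)$ and $\varphi''\neq0$ almost everywhere. Assume that, for every $s$, the function $y\mapsto\varphi(y)+sy$ has at most two maximizers. Let $\kappa$ be the Lebesgue measure of the set on which $\varphi$ equals its least concave majorant. Then, for admissible $\xi$, every limit point of the law of $\cX_n$ has the form
\[
\kappa\,\Pi+(1-\kappa)\,\Pi',
\]
where $\Pi'$ is the law of a random vertical lattice.
\end{corollary}

\begin{proof}
Fix $t\in(0,1)$ and define $s_n$ by $m(s_n)=nt$. Outside a null set of $t$, there is an $s^*$ for which one of the following holds.
\begin{enumerate}
\item[(1)] The point $t$ lies in the contact set, it is the only maximizer of $\varphi(y)+s^*y$, and $\varphi''(t)<0$.
\item[(2)] The point $t$ lies outside the contact set, and $\varphi(y)+s^*y$ has exactly two maximizers $a<t<a'$.
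\end{enumerate}
Here we used that only countably many values of $s$ have two maximizers.

In both cases, the maximizers for $s>s^*$ lie to the right of $t$, and those for $s<s^*$ lie to the left. Under $p_s$, the variable $K/n$ concentrates near the maximizers. Hence $s_n\to s^*$.

In case (1), the functions $\varphi(y)+s_ny$ are uniformly strictly concave near $t$. Elsewhere they stay below their maxima by a fixed amount. Laplace's method, with Gaussian domination, shows that $\mu_{s_n}$ converges in $\cM$ to the standard normal law. In case (2), the bounded variable $K/n$ converges to the law on $\{a,a'\}$ with mean $t$. So $\mu_{s_n}$ converges in $\cM$ to a two-point measure.

Since $m(S)/n$ is uniform, the limit $\mu$ is normal with probability $\kappa$ and is a two-point measure otherwise. In \eqref{eq:palm}, the normal components contribute $\kappa\Pi$, and the other components contribute vertical lattices. The total mass is one.
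\end{proof}

\appendix
\section{Logarithmic integrability}

We use two published results. Normalized Lebesgue measure on $[0,2\pi)$ is denoted by $|\cdot|$.

The first is due to Nazarov, Nishry and Sodin \cite[Corollary 1.2]{NNS}. If the $\epsilon_k$ are independent random signs and $c_k\in\C$ satisfy $\sum_k|c_k|^2=1$, then, with an absolute constant $C$,
\begin{equation}\label{eq:NNS}
\E\Big|\log\Big|\sum_kc_k\epsilon_k\ee^{\ii k\Theta}\Big|\Big|^p\leq(Cp)^{6p},\qquad p\geq1.
\end{equation}

The second is due to Nazarov \cite{Naz}. If $h(\theta)=\sum_{j=1}^lc_j\ee^{\ii k_j\theta}$ with distinct integers $k_j$, and $E\subset[0,2\pi)$ has positive measure, then, with an absolute constant $C$,
\begin{equation}\label{eq:Turan}
\sum_{j=1}^l|c_j|\leq\Big(\frac C{|E|}\Big)^{l-1}\sup_E|h|.
\end{equation}

\begin{lemma}\label{lem:log}
Let $\xi$ be admissible. There is a constant $C$, depending only on the law of $\xi$, such that for every finite sum $g=\sum_ka_k\xi_k\ee^{\ii k\Theta}$ with $\sum_k|a_k|^2=1$ and every $L\geq1$,
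\[
\PP\{|\log|g||>L\}\leq CL^{-2}+\PP\{|\xi|<\ee^{-L/16}\}.
\]
In particular, the variables $\log|g|$ form a uniformly integrable family.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Chebyshev's inequality gives $\PP\{|g|>\ee^L\}\leq\ee^{-2L}$. For the lower tail put $\delta:=\ee^{-L}$ and $l:=\lceil\sqrt L\,\rceil$. Write $g=g_1+g_2$, where $g_1$ contains the $l$ terms with the largest $|a_k|$, and put $v:=\E|g_2|^2$.

\smallskip\noindent
{\sc Case $v<\delta^{1/2}$.} We have $\PP\{|g_2|>\delta^{1/8}\}\leq\delta^{1/4}$. The largest coefficient, say $a_{k_1}$, has modulus at least $(2l)^{-1/2}$. Fix the $\xi_k$ and suppose that $|\xi_{k_1}|\geq\delta^{1/16}$. By \eqref{eq:Turan}, the set of angles where $|g_1|\leq2\delta^{1/8}$ has measure at most
\[
C\big(2\sqrt{2l}\,\delta^{1/16}\big)^{1/(l-1)}\leq C'\ee^{-\sqrt L/16}.
\]
Hence
\[
\PP\{|g|<\delta\}\leq\delta^{1/4}+C'\ee^{-\sqrt L/16}+\PP\{|\xi|<\delta^{1/16}\}.
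\]

\noindent
{\sc Case $v\geq\delta^{1/2}$.} Let $g'$ be built from independent copies $\xi_k'$ and the same angle $\Theta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sym}
\PP\{|g|<\delta\}^2\leq\E\big[\PP\{|g|<\delta\mid\Theta\}^2\big]\leq\PP\{|g-g'|<2\delta\}.
\end{equation}
Put $N^2:=\sum_k|a_k|^2|\xi_k-\xi_k'|^2$ and $\varrho:=\PP\{|\xi_0-\xi_0'|\geq1\}$. We have $\varrho>0$, because $\E|\xi_0-\xi_0'|^2=2$.

Let $w^*>0$ be the $l$-th largest of the numbers $|a_k|^2$. Put $w_k:=\min(|a_k|^2,w^*)$ and $W:=\sum_kw_k$, so that $W\geq\max(lw^*,v)$. Chernoff's bound for $\sum_kw_k\mathbf 1\{|\xi_k-\xi_k'|\geq1\}\leq N^2$ gives
\[
\PP\{N^2\leq\varrho v/2\}\leq\ee^{-\varrho W/(8w^*)}\leq\ee^{-\varrho l/8}.
\]
Off this event, $2\delta/N\leq\ee^{-L/2}$ for large $L$.

The law of $(\xi_k-\xi_k')_k$ is unchanged under multiplication by independent random signs. So \eqref{eq:NNS} with $p=4$ applies conditionally to $(g-g')/N$. The right-hand side of \eqref{eq:sym} is therefore at most $\ee^{-\varrho l/8}+CL^{-4}$.

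This proves the tail bound in both cases. The bound is an integrable function of $L$ by \eqref{eq:adm}, which gives uniform integrability.
\end{proof}

\end{document}
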